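\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1.1in,bottom=1.2in,left=1.2in,right=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mf}{\mathfrak{m}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}

\title{Trivial extensions and derived equivalences of skew-Brauer graph algebras}
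\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'ia-Elsener, Guazzelli and Valdivieso showed that the trivial extensions of skew-gentle algebras are the skew-Brauer graph algebras of multiplicity one. We strengthen this theorem for graphs with at least two edges. We determine all algebras whose trivial extension is a skew-Brauer graph algebra. They need not be skew-gentle, but they are derived equivalent to skew-gentle algebras. We also show that multiplicity one is necessary for being derived equivalent to any trivial extension. We then classify skew-Brauer graph algebras of arbitrary multiplicity up to derived equivalence. When special vertices are present, their number, the multiplicities and the perimeters of the faces form a complete invariant, and derived equivalent algebras are always connected by generalized Kauer moves.
\end{abstract}

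\maketitle

\section{Introduction}

Brauer graph algebras and gentle algebras are linked by the trivial extension $T(A)=A\ltimes DA$. By \cite{Sch15}, the trivial extensions of gentle algebras are the Brauer graph algebras of multiplicity one. The link also has a converse: if $T(A)$ is special biserial, then $A$ is gentle, see \cite{Schr99,Sch15}. The corresponding converse for almost gentle algebras was obtained recently in \cite{CX26}.

Derived equivalences between Brauer graph algebras are also understood. After work of Kauer \cite{Kau98}, Antipov \cite{Ant07}, and Antipov and Zvonareva \cite{AZ22}, a complete invariant was given by Opper and Zvonareva \cite{OZ22}. Stable equivalence of Morita type leads to the same classification \cite{LCLX26}.

Skew-Brauer graph algebras were introduced by Garc\'ia-Elsener, Guazzelli and Valdivieso \cite{GGV24} and, independently, by Soto \cite{Sot24}. The main theorem of \cite{GGV24} says that they are symmetric, and that those of multiplicity one are exactly the algebras $T(A)$ with $A$ skew-gentle; see also \cite{Sot24}. This leaves three questions. Can an algebra of higher multiplicity be a trivial extension? Which algebras $A$ have a skew-Brauer graph algebra as trivial extension? When are two skew-Brauer graph algebras derived equivalent?

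In this paper we answer the three questions. The field is algebraically closed of characteristic different from two, and graphs are connected and have at least two edges. The obvious guess for the second question is wrong: one must also allow quotients of skew-gentle algebras by maximal paths joining two leaves of the quiver. We call the resulting algebras \emph{clipped skew-gentle}, see Definition~\ref{def:clipped}.

\smallskip
\noindent\textbf{Theorem A} (Theorem~\ref{thm:mult} and Theorem~\ref{thm:clipped}) {\it Let $\Gamma$ be a skew-Brauer graph and let $A$ be a basic, connected, non-local algebra.
\begin{enumerate}
\item[i)] $B_\Gamma$ is derived equivalent to the trivial extension of some finite dimensional algebra if and only if all multiplicities of $\Gamma$ are one.
\item[ii)] $T(A)$ is a skew-Brauer graph algebra if and only if $A$ is clipped skew-gentle.
\item[iii)] In that case, $A$ is derived equivalent to a skew-gentle algebra with the same trivial extension.
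\end{enumerate}}

Theorem~\ref{thm:cuts} lists, for each $\Gamma$, all algebras $A$ with $T(A)\simeq B_\Gamma$.

The closest earlier result on the third question is due to Soto \cite{Sot24}, who proved that generalized Kauer moves induce derived equivalences when the multiplicities are invertible in the field. We remove that hypothesis, prove the converse, and give a complete numerical invariant.

\smallskip
\noindent\textbf{Theorem B} (Theorem~\ref{thm:classification}) {\it Let $\Gamma$ and $\Gamma'$ be skew-Brauer graphs, each with at least one special vertex. The following are equivalent.
\begin{enumerate}
\item[i)] $B_\Gamma$ and $B_{\Gamma'}$ are derived equivalent.
\item[ii)] $\Gamma$ and $\Gamma'$ have the same number of special vertices, the same multiset of multiplicities of non-special vertices, and the same multiset of perimeters of faces.
\item[iii)] Up to isomorphism, $\Gamma'$ is obtained from $\Gamma$ by a sequence of generalized Kauer moves.
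\end{enumerate}}

The implication from i) to iii) is false for Brauer graphs \cite{Sot23}. The only remaining comparison is between a graph with special vertices and a graph without them. Let $\Gamma_1^\times$ and $\Gamma_2^\times$ be the paths with two edges and multiplicity one in which one end, respectively both ends, are special. Their algebras are Brauer graph algebras by \cite[Section 6]{GGV24}.

\smallskip
\noindent\textbf{Theorem C} (Theorem~\ref{thm:brauer}) {\it Let $\Gamma$ have a special vertex. Then $B_\Gamma$ is derived equivalent to a Brauer graph algebra if and only if $\Gamma$ is $\Gamma_1^\times$ or $\Gamma_2^\times$.}
\smallskip

Together with \cite{OZ22}, Theorems B and C classify the algebras of all skew-Brauer graphs with at least two edges up to derived equivalence.

\smallskip
\noindent\textbf{Remark}
\begin{enumerate}
\item The use of the centre, the Cartan matrix, tubes and maximal tori follows the work on Brauer graph algebras in \cite{Ant07,AZ22}. In the skew case these invariants do not separate faces of perimeter two from faces of perimeter four. For this we use $\HH^1$, to which such bigons are known to contribute in the Brauer case \cite{CSS20}.
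\item Cuts of general trivial extensions are studied in \cite{FSTTV22}. Examples of the split cuts of Section~\ref{sec:trivial} occur in \cite[Sections 4 and 6]{GGV24}, and algebras derived equivalent to skew-gentle algebras are constructed from orbifolds in \cite{BSW24,CK24}. What is new in Theorem A~ii) is that the list is exhaustive.
\end{enumerate}

\section{Background}

Throughout, $K$ is algebraically closed, $\operatorname{char}K\neq2$, and $D=\Hom_K(-,K)$. Algebras are finite dimensional, paths are composed from left to right, and modules are right modules unless stated otherwise.

\subsection{Skew-Brauer graph algebras}\label{sec:def}

We use half-edges, as in \cite{Sot24}. A \emph{skew-Brauer graph} $\Gamma=(H,\iota,\sigma,\mf)$ consists of a finite set $H$, an involution $\iota$ of $H$, a permutation $\sigma$ of $H$, and a positive integer $\mf_v$ for each cycle $v$ of $\sigma$.

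The orbits of $\iota$ are the \emph{edges}. Fixed points of $\iota$ are \emph{special}, and the other half-edges and edges are \emph{ordinary}. In \cite{GGV24} a special edge ends in a special vertex of valency one. From now on, a \emph{vertex} of $\Gamma$ means a non-special one, that is, a cycle $v$ of $\sigma$. Its length is $\val(v)$. We write $v(h)$ for the vertex containing $h$, and we put
\[
\mf_h=\mf_{v(h)},\qquad N_h=\mf_h\val(v(h)),\qquad \varphi=\iota\circ\sigma .
\]
The cycles of $\varphi$ are the \emph{faces}, and their lengths are the \emph{perimeters}. Thus a special edge counts once in the perimeter of its face.

Let $V$, $E$, $s$ and $f_p$ be the numbers of vertices, ordinary edges, special edges and faces of perimeter $p$. Then
\begin{equation}\label{eq:sum}
\textstyle\sum_p pf_p=|H|=2E+s .
\end{equation}
We assume that $\Gamma$ is connected and that $E+s\geq2$. This has the following consequences.
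\begin{enumerate}
\item[(G1)] If $\sigma h=h$, then $h$ is ordinary and $\val(v(\iota h))\geq2$.
\item[(G2)] If $\varphi h=h$, then $\val(v(h))\geq3$.
\item[(G3)] If $h$ lies in a face of perimeter two, then $\val(v(h))\geq2$.
\end{enumerate}
Indeed, if one of these failed, $\{h,\iota h\}$ would be stable under $\sigma$.

The quiver $Q_\Gamma$ has one vertex $[h]$ for each ordinary edge $\{h,\iota h\}$, and two vertices $[h]^+,[h]^-$ for each special $h$. For each $h$ with $N_h\geq2$ it has arrows
\[
{}^{\varepsilon}\alpha_h^{\varepsilon'}\colon[h]^\varepsilon\longrightarrow[\sigma h]^{\varepsilon'}
\]
for all choices of signs, the sign being empty at an ordinary edge. These are the arrows \emph{over} $h$. A path is \emph{regular from $h$} if its arrows lie over $h,\sigma h,\sigma^2h,\dots$ in this order. The algebra $B_\Gamma$ is the quotient of $KQ_\Gamma$ by the following relations.
\begin{enumerate}
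\item[(0)] Two regular paths from $h$ with the same length, source and target are equal.
\item[(I)] If $h$ is ordinary and $N_h,N_{\iota h}\geq2$, the regular paths of length $N_h$ from $h$ equal those of length $N_{\iota h}$ from $\iota h$.
\item[(II)] A regular path from $h$ is zero if it has length greater than $N_h$, or has length $N_h$ and is not closed.
\item[(III)] Paths of length two that are not regular are zero.
\end{enumerate}
It has $n=E+2s$ simple modules, and for $s=0$ it is the Brauer graph algebra of $\Gamma$. We write $1_i$ for the idempotent at a vertex $i$ of $Q_\Gamma$.

The relations show that $B_{\Gamma_1^\times}$ and $B_{\Gamma_2^\times}$ are the Brauer graph algebras of a path with three edges and of a square, both of multiplicity one.

\begin{rem}
Suppose that $h$ is special, $\val(v(h))=2$ and $\mf_h>1$. The regular path of length two from $[h]^+$ to $[h]^-$ is non-zero for us, in accordance with the description by skew group algebras in \cite{Sot24}. A literal reading of the type III relations of \cite{GGV24} makes it zero, and with it every proper power of the cycles at $v(h)$. This is the only difference between the two sets of relations, and it does not arise when $\mf\equiv1$.
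\end{rem}

\subsection{Skew-gentle algebras}\label{sec:sg}

A triple $(Q,I,\mathrm{Sp})$, where $\mathrm{Sp}$ is a set of loops of $Q$, is \emph{skew-gentle} if adding the relations $f^2$ for $f\in\mathrm{Sp}$ to $I$ gives a gentle bound quiver. Its algebra is obtained by adding $f^2-f$ instead. Vertices carrying a loop of $\mathrm{Sp}$ are \emph{special}. The \emph{auxiliary gentle algebra} is obtained by deleting these loops and the relations through special vertices.

We use the following description, see \cite[Sections 3 and 4.2]{GGV24}. Let $Q$ be connected with at least two vertices. The \emph{threads} are the maximal paths of the auxiliary gentle algebra, together with enough trivial paths that each non-special vertex is visited twice and each special vertex once. The visits form a set $H$, partitioned into linearly ordered subsets, with an involution whose orbits are the vertices of $Q$. Conversely, every such partitioned set with an involution defines a skew-gentle triple.

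The admissible presentation $A^{\mathrm{sg}}$ has vertices $[h]^\varepsilon$ as above, arrows over each $h$ that is not last in its thread, and relations (0) and (III). Here a path is regular if it follows a thread.

\subsection{Derived equivalences}

We use the following known results.
\begin{enumerate}
\item[(D1)] Derived equivalent algebras have isomorphic centres and isomorphic $\HH^1$, and their Cartan matrices are congruent over $\ZZ$. If one is Gorenstein, so is the other. If they are symmetric, their stable categories are triangle equivalent. See \cite{Ric89,Ric91}.
\item[(D2)] The identity component $\Out^0$ of the outer automorphism group is a derived invariant, as an algebraic group \cite{HS01,Rou11}.
\item[(D3)] A tilting complex over a $\ZZ$-graded symmetric algebra is isomorphic to a complex of graded projective modules \cite{Rou11}; see also \cite[Theorem 4.1]{Bog08}.
\item[(D4)] If $\Lambda$ is Gorenstein and $M$ is a $\Lambda$-module of finite projective dimension, then
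$\left(\begin{smallmatrix}K&M\\0&\Lambda\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}\Lambda&DM\\0&K\end{smallmatrix}\right)$
are derived equivalent. This is \cite[Theorem 4.5]{Lad11} for the tilting module $D\Lambda$.
\item[(D5)] Let $\Lambda=P\oplus P'$ be symmetric and let $f$ be a left $\operatorname{add}P'$-approximation of $P$. Then $P'\oplus\operatorname{Cone}(f)$ is a tilting complex \cite[Section 2]{AI12}.
\end{enumerate}

Let $\lambda$ be a symmetrizing form on an algebra. Applying $\lambda$ to traces of matrices gives a trace $\operatorname{Tr}$ on endomorphisms of projective modules. For a bounded complex $P$ of projectives, put $\operatorname{str}(f)=\sum_i(-1)^i\operatorname{Tr}(f^i)$. This pairs the endomorphism complex of $P$ perfectly with itself. Hence $\operatorname{str}$ is a symmetrizing form on the algebra $\End(P)$ of endomorphisms up to homotopy.

\subsection{Tubes of Brauer graph algebras}

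Let $\Delta$ be a Brauer graph. For a half-edge $g$, put $U_g=\alpha_gB_\Delta$ if $N_g\geq2$, and let $U_g$ be the simple module at $[g]$ if $N_g=1$. These modules are pairwise non-isomorphic and satisfy $\Omega U_g\simeq U_{\varphi g}$.

\begin{thm}[{\cite{ES92}, \cite[Section 4]{Duf18}}]\label{thm:tubes}
The algebra $B_\Delta$ is representation-finite if and only if $\Delta$ is a tree with at most one multiplicity greater than one. Otherwise, the $U_g$ are precisely the modules at the mouths of finitely many tubes of the stable Auslander--Reiten quiver, called exceptional. Every $\tau$-periodic indecomposable module $X$ outside these tubes satisfies $\tau X\simeq X$.
\end{thm}

\section{A Morita equivalent presentation}

In this section we replace $B_\Gamma$ by an algebra in which ordinary and special edges obey the same relations.

\begin{defn}
Let $\BB=\BB_\Gamma$ be generated by orthogonal idempotents $e_h$, $h\in H$, with sum $1$, and by two elements $u$ and $a$, subject to
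\[
e_hu=ue_{\iota h},\qquad e_ha=ae_{\sigma h},\qquad u^2=1,\qquad aua=0,\qquad zu=uz .
\]
Here $z_h=e_ha^{N_h}$ and $z=\sum_hz_h$.
\end{defn}

The subalgebra $S$ generated by $u$ and the $e_h$ is $M_2(K)^E\times(K\times K)^s$, so it is semisimple.

\begin{lem}\label{lem:model}
\begin{enumerate}
\item[(a)] The elements $e_hu^i$, $z_hu^i$ and $u^ie_ha^ku^j$, with $h\in H$, $0<k<N_h$ and $i,j\in\{0,1\}$, form a basis of $\BB$. Moreover $za=az=0$.
\item[(b)] The linear form $\lambda$ equal to $1$ on each $z_h$ and to $0$ on the other basis elements is symmetrizing, and $\soc\BB=zS$.
\item[(c)] $B_\Gamma$ is the basic algebra of $\BB$. It has a basis consisting of the $1_i$, the classes of regular paths from $h$ of length $0<k<N_h$ for $h\in H$, and one closed regular path of length $N_h$ at each vertex $[h]^\varepsilon$. The last ones span the socle.
\end{enumerate}
\end{lem}

\begin{proof}
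(a) Omit the last relation. The reductions $uu\mapsto1$ and $aua\mapsto0$ have only the overlaps $uuu$ and $auaua$, which are resolvable. So the resulting algebra has the basis $e_hu^i$, $u^ie_ha^ku^j$ with $k>0$.

The last relation gives $az=za=uzua=0$. Thus the ideal it generates contains $S(zu-uz)S$ and the basis elements with $k>N_h$. The span of these is already an ideal, and the quotient has the stated basis.

(b) Conjugation by $u$ permutes the basis and the $z_h$, and $z_h\in e_h\BB e_h$. For a basis element $b$, both $\lambda(ab)$ and $\lambda(ba)$ equal $1$ if $b=e_ha^{N_h-1}$ for some $h$, and equal $0$ otherwise. So $\lambda$ is symmetric.

Its Gram matrix is a permutation matrix. It pairs $e_hu^i$ with $u^iz_h$, and $u^ie_ha^ku^j$ with $u^je_{\sigma^kh}a^{N_h-k}u^i$. The radical is the ideal generated by $a$, and its orthogonal space is $zS$.

(c) Choose a set $H_0$ of representatives of the edges. The idempotent $e=\sum_{h\in H_0}e_h$ is full. Put $c_h=1$ for $h\in H_0$ and $c_h=u$ otherwise. For $h\in H_0$, send $1_{[h]}$ to $e_h$ if $h$ is ordinary, and send $1_{[h]^\pm}$ to $e_h(1\pm u)/2$ if $h$ is special. Send an arrow $i\to j$ over $h$ to
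\[
\kappa\,1_i\,c_h\,e_ha\,c_{\sigma h}\,1_j ,
\]
where $\kappa=2$ if $\sigma h$ is special and $\kappa=1$ otherwise.

Since $a(1\pm u)a=a^2$, a regular path $i\to j$ of length $k$ from $h$ is sent to $\kappa\,1_ic_he_ha^kc_{\sigma^kh}1_j$, with $\kappa$ depending only on $j$. This gives relation (0). Relations (I) and (II) follow from $zu=uz$ and $za=0$, and (III) follows from $aua=0$.

The listed elements span $B_\Gamma$. By (a) and (G1), their images form a basis of $e\BB e$.
\end{proof}

\section{Gradings and trivial extensions}\label{sec:trivial}

In this section we prove Theorem A. A trivial extension carries a grading, so we begin by finding all $\ZZ$-gradings of $B=B_\Gamma$.

\subsection{Gradings}

An \emph{arrow grading} of $B$ is a $\ZZ$-grading in which the $1_i$ and the arrows are homogeneous. Put
\[
L=\Big\{d\in\ZZ^H : \mf_v\sum_{h\in v}d_h\text{ does not depend on }v\Big\}.
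\]
This group has rank $|H|-V+1$. Each $d\in L$ defines an arrow grading in which the arrows over $h$ have degree $d_h$.

Let $G$ be the group of automorphisms of $B$ fixing every $1_i$. Let $G_1\subseteq G$ consist of those that multiply each arrow by a scalar.

\begin{lem}\label{lem:torus}
The identity component $G_1^0$ is a maximal torus of $G$. Every $\ZZ$-grading of $B$ is carried to an arrow grading by an automorphism.
\end{lem}

\begin{proof}
For the first claim it suffices to show that any $\theta\in G$ preserving the gradings given by $L$ lies in $G_1$.

Let $\alpha\colon i\to j$ be an arrow over $h$, and put $v=v(h)$. Then $\theta(\alpha)$ is a combination of regular paths $i\to j$ of positive length which have the same degree as $\alpha$ for all $d\in L$. Take such a path, and let $\pi\in\ZZ^H$ count its arrows over each half-edge. The vector $\pi$ is supported on one vertex. The vector $\pi-\delta_h$ is orthogonal to $L$. Hence it takes a constant value $c_w\mf_w$ on each vertex $w$, with $\sum_wc_w=0$.

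Suppose $\val(v)\geq2$. Since $\delta_h$ is not constant on $v$, the vector $\pi$ is supported on $v$. Then $c_w=0$ for $w\neq v$, so $c_v=0$ and $\pi=\delta_h$. Thus $\theta(\alpha)\in K\alpha$.

Suppose $\val(v)=1$, so that $\alpha$ is a loop. By (G1), $w=v(\iota h)$ has valency at least two. Let $\beta$ be an arrow over $\iota h$, and let $C$ be a regular path of length $\val(w)$ from $\iota h$. The element $\theta(\alpha)$ is a combination of powers of $\alpha$ and of the $C^k$ with $0<k<\mf_w$. By the first case $\theta(\beta)\in K\beta$, so $\theta(\alpha)\beta=0$. The $C^k\beta$ are distinct basis elements, so $\theta(\alpha)$ is a polynomial in $\alpha$. Since some $d\in L$ has $d_h\neq0$, we get $\theta(\alpha)\in K\alpha$.

A grading is a homomorphism of algebraic groups $K^*\to\Aut(B)$. It acts trivially on $B/\rad B$, so there is a complete set of primitive orthogonal idempotents of degree zero. After an inner automorphism, the homomorphism therefore lands in $G$. Its image is a torus, and so it is conjugate to a subgroup of $G_1^0$.
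\end{proof}

\begin{lem}\label{lem:gradings}
Let $\Gamma\neq\Gamma_2^\times$. The arrow gradings of $B$ are given by
\begin{equation}\label{eq:deg}
\deg({}^\varepsilon\alpha_h^{\varepsilon'})=d_h+g([\sigma h]^{\varepsilon'})-g([h]^\varepsilon),
\end{equation}
where $d\in L$, and $g$ is an integer function on the vertices of $Q_\Gamma$ supported on the vertices $[h]^-$. The pair $(d,g)$ is unique. The maximal tori of $\Out^0(B)$ have dimension $E-V+2$.
\end{lem}

\begin{proof}
Formula \eqref{eq:deg} makes all relations homogeneous. Conversely, take an arrow grading. Let $h$ be special and put $p=\sigma^{-1}h$. By Lemma~\ref{lem:model}(c), a path $({}^\varepsilon\alpha_p^\pm)({}^\pm\alpha_h^{\varepsilon'})$ can vanish only if $N_h=2$ and $p$ is special, that is, only for $\Gamma_2^\times$. Relation (0) therefore gives
\[
\deg({}^\varepsilon\alpha_p^-)-\deg({}^\varepsilon\alpha_p^+)
=\deg({}^+\alpha_h^{\varepsilon'})-\deg({}^-\alpha_h^{\varepsilon'})
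\]
for all $\varepsilon,\varepsilon'$. We must define $g([h]^-)$ to be this common value. Then \eqref{eq:deg} defines $d_h$ independently of the signs whenever $N_h\geq2$.

The vertices with $N_h=1$ are leaves, so the other vertices span a connected subgraph. By (I), the number $\mf_v\sum_{h\in v}d_h$ is constant on that subgraph. Hence $d$ extends uniquely to an element of $L$.

It follows that $\dim G_1^0=|H|-V+1+s$. The map $G^0\to\Out^0(B)$ is onto, because complete sets of primitive orthogonal idempotents are conjugate. The inner automorphisms in $G$ form the quotient of the unit group of $\prod_i1_iB1_i$ by the central units, and this quotient has rank $n-1$. Finally,
\[
(2E+s-V+1+s)-(E+2s-1)=E-V+2.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:mult}
The algebra $B_\Gamma$ is derived equivalent to a trivial extension if and only if $\mf\equiv1$.
\end{thm}

\begin{proof}
If $\mf\equiv1$, then $B$ is a trivial extension by \cite[Theorem A]{GGV24}.

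Conversely, let $B\simeq\End(P)$ for a tilting complex $P$ over $T(A)$. Grade $T(A)$ by placing $A$ in degree $0$ and $DA$ in degree $1$. Its symmetrizing form $(b,f)\mapsto f(1)$ vanishes outside degree $1$. By (D3), $B$ inherits a grading for which $\operatorname{str}$ vanishes outside degree $1$.

By Lemma~\ref{lem:torus} we may assume that this is an arrow grading. Each $\soc(1_iB)$ is a homogeneous one-dimensional ideal on which $\operatorname{str}$ is non-zero, so it has degree $1$.

Let $N_h\geq2$, and let $C$ be a closed regular path of length $\val(v(h))$ from $h$. Then $C^{\mf_h}$ is a non-zero element of the socle. Hence $\mf_h\deg C=1$, and $\mf_h=1$. If $N_h=1$, then $\mf_h=1$ trivially.
\end{proof}

\subsection{Cuts and clipped skew-gentle algebras}

\begin{defn}
Let $\mf\equiv1$. A \emph{standard cut} is a set $\cD$ of arrows of $Q_\Gamma$ obtained by choosing, at each vertex $v$ of valency at least two, one of the following:
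\begin{itemize}
\item a \emph{whole cut}, consisting of all arrows over one $h\in v$;
\item a \emph{split cut}, consisting of the arrows starting at $[h]^\varepsilon$ and the arrows ending at $[h]^{-\varepsilon}$, for one special $h\in v$ and one sign $\varepsilon$.
\end{itemize}
\end{defn}

The standard cuts without split cuts are the good cuts of \cite{GGV24}.

\begin{thm}\label{thm:cuts}
Let $A$ be any algebra. If $\Gamma\neq\Gamma_2^\times$, then $T(A)\simeq B_\Gamma$ if and only if $\mf\equiv1$ and $A\simeq B_\Gamma/\langle\cD\rangle$ for a standard cut $\cD$.

For $\Gamma_2^\times$, the solutions are the radical square zero algebras whose quiver is an orientation of a square. They include the quotients by standard cuts.
\end{thm}

\begin{proof}
Let $\cD$ be a standard cut, for any $\Gamma$ with $\mf\equiv1$. Give its arrows degree $1$ and the other arrows degree $0$. The relations are homogeneous, and the socle has degree $1$. Every non-zero path extends to a non-zero path in the socle, so $B=B_0\oplus B_1$. The form $\lambda$ vanishes on $B_0$, and hence induces a bimodule isomorphism $B_1\simeq DB_0$. Thus $B\simeq T(B_0)$, and $B_0\simeq B/\langle\cD\rangle$.

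Conversely, let $T(A)\simeq B$. By Theorem~\ref{thm:mult} and its proof, $\mf\equiv1$ and $B$ has an arrow grading $B_0\oplus B_1$ with $B_0\simeq A$ and with socle in degree $1$. So $A\simeq B/\langle\cD\rangle$, where $\cD$ is the set of arrows of degree $1$.

Assume $\Gamma\neq\Gamma_2^\times$, write the grading as in \eqref{eq:deg}, and fix $v$ with $\val(v)\geq2$. Suppose first that $g([h]^-)=0$ for all special $h\in v$. Then the $d_h$ with $h\in v$ lie in $\{0,1\}$ and have sum $1$. This is a whole cut.

Otherwise $g([h]^-)=\pm1$ for some special $h\in v$, since all degrees are $0$ or $1$. Up to exchanging the signs at $h$, the arrows starting at $[h]^+$ or ending at $[h]^-$ have degree $1$, and those starting at $[h]^-$ or ending at $[h]^+$ have degree $0$. Every arrow over a half-edge of $v$ lies on a closed regular path of length $\val(v)$ from $h$. Such a path has degree $1$, and its first and last arrows already contribute $1$. So the remaining arrows have degree $0$, and we have a split cut.

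For $\Gamma_2^\times$, the quiver is a square with each side replaced by a $2$-cycle. The socle has degree $1$ exactly when $\cD$ contains one arrow of each $2$-cycle. Each such choice defines a grading to which the first paragraph applies, and the quotients are the algebras stated.
\end{proof}

These quotients can be described without reference to $\Gamma$.

\begin{defn}\label{def:clipped}
Let $(Q,I,\mathrm{Sp})$ be a skew-gentle triple. A maximal path of its auxiliary gentle algebra is \emph{pendant} if it has length at least two and each of its end vertices is incident with exactly one arrow of $Q$. Its ends are then non-special, so by relation (0) it defines a single element of $A^{\mathrm{sg}}$.

An algebra is \emph{clipped skew-gentle} if it is isomorphic to $A^{\mathrm{sg}}/\langle p_1,\dots,p_k\rangle$ for some triple and some distinct pendant paths $p_1,\dots,p_k$, with $k\geq0$.
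\end{defn}

\begin{thm}\label{thm:clipped}
Let $A$ be basic, connected and non-local. Then $T(A)$ is a skew-Brauer graph algebra if and only if $A$ is clipped skew-gentle. In that case, $A$ is derived equivalent to a skew-gentle algebra with the same trivial extension.
\end{thm}

\begin{proof}
Given a standard cut $\cD$, we turn each vertex of $\Gamma$ into a thread.
\begin{itemize}
\item A vertex of valency one gives a trivial thread.
\item A whole cut over $h$ gives the thread $(\sigma h,\sigma^2h,\dots,h)$.
\item A split cut at $(h,\varepsilon)$ gives the thread $(h^{-\varepsilon},\sigma h,\dots,\sigma^{-1}h,h^{\varepsilon})$. Here $h^+$ and $h^-$ are new ordinary half-edges, each paired with a new trivial thread.
\end{itemize}
The threads of the last kind are pendant. The relations of $B$ that survive in $B/\langle\cD\rangle$ are (0) and (III), together with one relation of type (II) for each split cut, which kills the pendant path. So $B/\langle\cD\rangle$ is clipped skew-gentle.

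The construction can be reversed. Let $A$ be clipped skew-gentle, connected and non-local. Then $Q$ has at least two vertices, since a triple with one vertex gives a local algebra or $K\times K$. Merge the two ends of each $p_i$ into one special half-edge, discard the trivial threads at these ends, and close every other thread into a cycle. This gives a connected graph with at least two edges and a standard cut with $k$ split cuts, whose quotient is $A$. The additional solutions for $\Gamma_2^\times$ are gentle. The first assertion now follows from Theorem~\ref{thm:cuts}.

We prove the second assertion by induction on $k$, for all graphs at once. The case $k=0$ is trivial. Let $A=B/\langle\cD\rangle$ have a split cut at $(h,+)$, and put $e=1_{[h]^+}$. Replace this split cut by the whole cut over $\sigma^{-1}h$ to get $\cD'$. For any path $p$,
\[
\deg_{\cD}p-\deg_{\cD'}p=\delta_{s(p),[h]^+}-\delta_{t(p),[h]^+},
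\]
where $s(p)$ and $t(p)$ are its source and target. So the two gradings agree on $(1-e)B(1-e)$. Let $\Lambda$ be its degree zero part. Put $M=eB(1-e)$, so that $(1-e)Be\simeq DM$. Since all degrees are $0$ or $1$, we get
\[
B/\langle\cD'\rangle\simeq\begin{pmatrix}K&M\\0&\Lambda\end{pmatrix},
\qquad
A\simeq\begin{pmatrix}\Lambda&DM\\0&K\end{pmatrix}.
\]

The algebra $\Lambda$ is obtained from $A$ by deleting the sink $[h]^+$. It is connected, non-local and clipped skew-gentle with $k-1$ pendant paths killed. Skew-gentle algebras are Gorenstein \cite{GR05}, so $\Lambda$ is Gorenstein by induction and (D1).

The simple $\Lambda$-module at the source $[h]^-$ is injective, so it has finite projective dimension. Exchanging the signs at $h$ identifies its syzygy with $M$. By (D4), $A$ is derived equivalent to $B/\langle\cD'\rangle$. This algebra has $k-1$ split cuts and the same trivial extension, so the induction hypothesis applies.
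\end{proof}

\begin{exmp}
Let $A$ be the path algebra of $1\to2\to\dots\to n$, with $n\geq4$, modulo its longest path. Then $T(A)$ is the algebra of a star with one special edge and $n-2$ ordinary edges. The algebra $A$ has no quadratic presentation, so it is not skew-gentle.
\end{exmp}

\section{Derived invariants}

In this section we recover the numerical data of $\Gamma$ from the derived category of $B=B_\Gamma$.

\subsection{The Cartan matrix}

\begin{lem}\label{lem:cartan}
The Cartan matrix $\mathsf C$ of $B$ has rank $V-1$ if $s=0$ and $\Gamma$ is bipartite, and rank $V+s$ otherwise. If $\Gamma$ is a tree with $s=1$ and $\mf\equiv1$, then $\det\mathsf C=4$.
\end{lem}

\begin{proof}
Take a Euclidean space with an orthogonal basis consisting of a vector $\delta_v$ of square length $\mf_v$ for each vertex $v$, and a unit vector $\delta_h$ for each special $h$. Counting the basis elements in Lemma~\ref{lem:model}(c) shows that $\mathsf C$ is the Gram matrix of the vectors
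\[
\delta_{v(h)}+\delta_{v(\iota h)}\ \text{ for }[h]\text{ ordinary},
\qquad
\delta_{v(h)}\pm\delta_h\ \text{ for }[h]^\pm .
\]
A linear form vanishing on these vectors takes opposite values at the ends of each ordinary edge, and vanishes on $\delta_h$ and $\delta_{v(h)}$ for special $h$. Since $\Gamma$ is connected, this gives the rank.

In the last case, the coordinate matrix of the vectors is square. Removing the leaves of the tree one at a time reduces its determinant, up to sign, to that of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.
\end{proof}

\subsection{The centre and the first Hochschild cohomology}

We work in $\BB$ and put $x=au$. Then $\BB$ is generated over $S$ by $x$, subject to
\[
e_hx=xe_{\varphi h},\qquad x^2=0,\qquad zu=uz .
\]
Call the elements $e_h(ux)^ku$ with $0\leq k\leq N_{\iota h}-2$ \emph{short words}. Put $x_h=e_hx$ and $\bar x_h=e_h(ux)^{N_{\iota h}-1}u$. The basis of Lemma~\ref{lem:model} splits into the groups
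\begin{equation}\label{eq:groups}
\{w,\ xw,\ wx,\ xwx\}\ \text{ for each short word }w,
\qquad\{e_h,\ x_h\}_{h\in H},
\qquad\{\bar x_h,\ z_h\}_{h\in H}.
\end{equation}
The span of each group is stable under multiplication by $x$ on either side. For the last group, $\bar x_h\in e_h\BB e_{\varphi^{-1}h}$, and $\bar x_hx=z_h$ and $x\bar x_h=z_{\varphi^{-1}h}$. A basis element is \emph{closed} if it lies in some $e_h\BB e_h$.

\begin{lem}\label{lem:centre}
The centre $Z$ of $B$ has dimension $1+n+f_1+\sum_v(\mf_v-1)$, and
\[
Z/\soc Z\simeq K[t_v:\mf_v>1]\big/\big(t_v^{\mf_v},\ t_vt_w\ (v\neq w)\big).
\]
Hence $f_1$ and the multiset of multiplicities greater than one are derived invariants.
\end{lem}

\begin{proof}
A central element is a combination of closed basis elements that commutes with $x$ and $u$. By \eqref{eq:groups}, the combinations that commute with $x$ are spanned by:
\begin{itemize}
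\item the sums $\sum c_he_h$ with $c_{\varphi h}=c_h$ for all $h$;
\item the elements $xw+wx$ with $xw$ closed, which are the $e_ha^k+ue_{\sigma h}a^ku$ with $0<k<N_h$ and $\val(v(h))\mid k$;
\item the closed elements among the $x_h$ and the $xwx$;
\item all the $z_h$, and the $\bar x_h$ with $\varphi h=h$.
\end{itemize}

Conjugation by $u$ permutes the basis. It sends each element of the third kind either to a short word or to some $\bar x_h$, except for the $z_hu$ with $h$ special, which it fixes. No short word occurs in the list. Imposing invariance under $u$, we find that $Z$ is the direct sum of the $n$-dimensional space $zZ(S)$ and of the lines spanned by
\[
1,\qquad t_v^j\quad(0<j<\mf_v),\qquad q_h=\bar x_h+u\bar x_hu\quad(\varphi h=h),
\]
where $t_v=\sum_{h\in v}(e_ha^{\val(v)}+ue_ha^{\val(v)}u)$. This gives the dimension.

We have $t_vt_w=0$ for $v\neq w$. Also $t_v^{\mf_v}=\sum_{h\in v}(z_h+z_{\iota h})$, which is non-zero because $\operatorname{char}K\neq2$.

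Each term of $q_h$ contains $N_h-1$ letters $a$, all at the vertex $v(h)$, whose valency is at least three by (G2). A non-zero term of $q_ht_v$ or of $q_hq_{h'}$ would contain more than $N_h$ such letters, so these products vanish. Thus $\soc Z$ is spanned by $zZ(S)$ and the $q_h$, and the description of $Z/\soc Z$ follows.

For $j\geq1$, the $j$-th radical layer of $Z/\soc Z$ has dimension $\#\{v:\mf_v>j\}$. This recovers the multiplicities greater than one, and $\dim Z$ then recovers $f_1$.
\end{proof}

\begin{lem}\label{lem:HH}
Put $\rho=\max\big(1,\#\{v:\mf_v=0\text{ in }K\}\big)$. Then
\[
\dim\HH^1(B)=\dim Z+f_2+\rho-V-2s .
\]
\end{lem}

\begin{proof}
Since $S$ is separable, $\HH^1$ is the space of derivations of $\BB$ vanishing on $S$, modulo the inner derivations given by the centralizer $\BB^S$ of $S$. Such a derivation $\partial$ amounts to an element $\xi=\partial(x)\in\bigoplus_he_h\BB e_{\varphi h}$ satisfying two conditions: $x\xi+\xi x=0$, and the element $\partial(z)$, computed by the Leibniz rule, commutes with $u$.

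Let $l$ be the number of closed short words. By \eqref{eq:groups}, and since $2\neq0$ in $K$, the solutions of the first condition have the following basis:
\begin{enumerate}
\item $xw-wx$ for each closed short word $w$;
\item $z_h$ for each face $\{h\}$ of perimeter one;
\item $\bar x_h-\bar x_{\varphi h}$ for each face $\{h,\varphi h\}$ of perimeter two;
\item $e_ha^kx$ for $h\in H$ and $0\leq k<N_h$ with $\val(v(h))\mid k$.
\end{enumerate}
There are $l+f_1+f_2+\sum_h\mf_h$ of these. We check that all of them, except possibly the $x_h$, satisfy the second condition. Note that $\partial(a)=\xi u$.

In (1), put $w'=w$ if $w=e_hu$, and $w'=w+uwu$ otherwise. In the latter case $uwu$ begins and ends with $x$. In both cases $w'\in\BB^S$ and $\xi=xw'-w'x$, so $\xi$ comes from an inner derivation.

In (2), $\partial(z)$ is a sum of terms $a^iz_hua^j$ with $i+j=N_h-1>0$, which vanish.

In (3), the terms are of the form $\pm a^i(ue_{\iota g}a^{N_{\iota g}-1}u)a^j$, with $g$ in the face and $i+j=N_g-1$. Since $\iota g=\sigma\varphi g$, (G3) gives $N_g,N_{\iota g}\geq2$. So these terms vanish, because $aua=0$.

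In (4) with $k>0$, every term contains $N_h+k$ letters $a$ and vanishes.

It remains to consider $\xi=\sum d_hx_h$ with $d_h\in K$. Put $d_v=\sum_{h\in v}d_h$. Then $\partial(z_h)=\mf_hd_{v(h)}z_h$, so the second condition says that $\mf_vd_v$ does not depend on $v$. The solutions $(d_v)$ form a space of dimension $\rho$. Hence the derivations vanishing on $S$ form a space of dimension
\[
l+f_1+f_2+\textstyle\sum_h\mf_h-(V-\rho).
\]

The dimension of $\BB^S$ is the number of orbits of closed basis elements under conjugation by $u$. The $e_h$ and the $z_h$ give $2(E+s)$ orbits, and the closed $z_hu$ give $s$. The closed $e_ha^k$ with $0<k<N_h$, and their conjugates, give $\sum_h(\mf_h-1)$. Each remaining orbit contains exactly one closed short word or closed $\bar x_h$, which gives $l+f_1$. By \eqref{eq:sum},
\[
\dim\BB^S=2s+l+f_1+\textstyle\sum_h\mf_h .
\]
The inner derivations form a space of dimension $\dim\BB^S-\dim Z$, and the formula follows.
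\end{proof}

\subsection{Periodic modules}

Let $\nu_p$ be the number of isomorphism classes of indecomposable objects of the stable category of $B$ that have $\Omega$-period exactly $p$ and whose Auslander--Reiten triangle has an indecomposable middle term. It is a derived invariant by (D1). Part (a) below is the criterion of \cite[Theorem C]{GGV24}.

\begin{lem}\label{lem:periodic}
\begin{enumerate}
\item[(a)] If $s\geq1$, then $B$ is representation-finite if and only if $\Gamma$ is a tree with $s=1$ and $\mf\equiv1$.
\item[(b)] If $B$ is representation-infinite, then $\nu_p=pf_p$ for all $p\notin\{1,2,4\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s=0$, part (b) follows from Theorem~\ref{thm:tubes} and $\tau=\Omega^2$.

Let $s\geq1$. As in \cite{Sot24}, we pass to a double cover. Let $\widetilde\Gamma$ be the Brauer graph on $H\times\ZZ/2$ with
\[
\sigma(h,i)=(\sigma h,i),\qquad\iota(h,i)=(\iota h,i+1),
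\]
and with the multiplicities of $\Gamma$. It is connected because $s\geq1$. By Lemma~\ref{lem:model}(a), the subalgebra $\widetilde B\subset\BB$ generated by the $e_h$, $a$ and $uau$ is $B_{\widetilde\Gamma}$. Moreover $\BB=\widetilde B\oplus\widetilde Bu$ is its skew group algebra for the involution induced by $(h,i)\mapsto(h,i+1)$.

We use the following facts from \cite[Sections 1 and 3]{RR85}. The algebra $\BB$ is representation-finite if and only if $\widetilde B$ is. Every $\BB$-module is a summand of the module induced from its restriction. For an indecomposable $\widetilde B$-module $X$, the module $\Ind X$ restricts to $X\oplus X^u$, and it is indecomposable if $X^u\not\simeq X$. Induction takes almost split sequences to direct sums of almost split sequences. Also, induction and restriction commute with $\Omega$, since they are exact and preserve projectives.

(a) The graph $\widetilde\Gamma$ has $2V$ vertices and $2E+s$ edges, and $E\geq V-1$. So it is a tree exactly when $E=V-1$ and $s=1$. Every multiplicity of $\Gamma$ occurs twice in it. Now apply Theorem~\ref{thm:tubes}.

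(b) The involution acts freely on the modules $U_{(h,i)}$. A module in an exceptional tube is determined by its quasi-length and by the mouth module on its ray. So the involution acts freely on all modules $X$ in these tubes. For such $X$, the module $\Ind X$ is therefore indecomposable, and its Auslander--Reiten triangle has an indecomposable middle term exactly when $X$ is some $U_{(h,i)}$. The modules $\Ind U_{(h,0)}\simeq\Ind U_{(h,1)}$, for $h\in H$, are pairwise non-isomorphic, and $\Omega$ permutes them as $\varphi$ permutes $H$. They contribute $pf_p$ to $\nu_p$.

Any other periodic indecomposable $\BB$-module $M$ is a summand of $\Ind X$ for some periodic indecomposable $X$ outside the exceptional tubes. Then $\Omega^2X\simeq X$, so $\Omega^2$ permutes the at most two indecomposable summands of $\Ind X$. Thus $\Omega^4M\simeq M$, and the period of $M$ is $1$, $2$ or $4$.
\end{proof}

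\subsection{Recovering the data of the graph}

Let $t$ be the dimension of a maximal torus of $\Out^0(B)$. By (D1) and (D2), the integer
\[
\chi(B)=n-\rk\mathsf C-t+2
\]
is a derived invariant. For $\Gamma\neq\Gamma_2^\times$, Lemmas~\ref{lem:gradings} and~\ref{lem:cartan} give
\begin{equation}\label{eq:chi}
\chi(B)=\begin{cases}1&\text{if $s=0$ and $\Gamma$ is bipartite},\\ s&\text{otherwise.}\end{cases}
\end{equation}

\begin{thm}\label{thm:brauer}
Let $s\geq1$. Then $B_\Gamma$ is derived equivalent to a Brauer graph algebra if and only if $\Gamma$ is $\Gamma_1^\times$ or $\Gamma_2^\times$.
\end{thm}

\begin{proof}
Sufficiency was noted in Section~\ref{sec:def}. Suppose that $\Gamma\neq\Gamma_2^\times$ and that $B_\Gamma$ is derived equivalent to $B_\Delta$ for a Brauer graph $\Delta$. Then $\Delta$ has $n\geq3$ edges. By \eqref{eq:chi}, $s=1$ and $\Delta$ is bipartite.

By \eqref{eq:sum}, $\Gamma$ has a face of odd perimeter, whereas all faces of $\Delta$ have even perimeter. If the algebras were representation-infinite, this would contradict Lemma~\ref{lem:centre} or Lemma~\ref{lem:periodic}(b). So both are representation-finite.

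Then $\det\mathsf C=4$ by Lemmas~\ref{lem:periodic}(a) and~\ref{lem:cartan}. A Brauer tree algebra with $n$ edges and exceptional multiplicity $m$ has Cartan determinant $nm+1$. Hence $n=3$ and $\Gamma=\Gamma_1^\times$.
\end{proof}

\begin{prop}\label{prop:necessary}
Let $\Gamma$ and $\Gamma'$ both have special edges, and suppose that $B_\Gamma$ and $B_{\Gamma'}$ are derived equivalent. Then the two graphs have the same $s$, the same multiset of multiplicities, and the same $f_p$ for all $p$.
\end{prop}

\begin{proof}
If one graph is $\Gamma_2^\times$, so is the other, by Theorem~\ref{thm:brauer} and because $n=4$. Assume that neither is.

Then $s=\chi$, $E=n-2s$ and $V=\rk\mathsf C-s$ agree. Lemma~\ref{lem:centre} gives $f_1$ and the multiplicities greater than one. Since $V$ is known, it gives all multiplicities, and hence $\rho$. Lemma~\ref{lem:HH} then gives $f_2$.

In the representation-infinite case, Lemma~\ref{lem:periodic}(b) gives $f_p$ for $p\notin\{1,2,4\}$, and \eqref{eq:sum} gives $f_4$. In the representation-finite case both graphs are trees, and each has a single face, of perimeter $2E+s$.
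\end{proof}

\begin{exmp}
Let $H=\ZZ/8$, $\sigma h=h+1$ and $\mf\equiv1$. The involutions $\iota h=-h$ and $\iota h=3h$ give two graphs with $V=1$, $E=3$ and $s=2$. Their perimeters are $\{2,2,2,2\}$ and $\{4,4\}$. The two algebras have the same Cartan matrix, centre and torus dimension, and the same $\nu_p$ for $p\notin\{1,2,4\}$. However, $\HH^1$ has dimension $8$ for the first and $4$ for the second.
\end{exmp}

\section{Kauer moves and the derived equivalence classification}

In this section we show that the invariants of Proposition~\ref{prop:necessary} are complete. The moves we use are those of \cite{Kau98,Sot23,Sot24}.

\subsection{Generalized Kauer moves}

Let $X\subsetneq H$ be stable under $\iota$, and put $Y=H\setminus X$. If $v(h)$ meets $Y$, let $r(h)$ be the least positive integer with $\sigma^{r(h)}h\in Y$, and put $h^*=\sigma^{r(h)}h$. For $y\in Y$, let $R(y)$ be the possibly empty word formed by the $h\in X$ with $h^*=y$, in the order given by $\sigma$.

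\begin{defn}
The \emph{generalized Kauer move} $\mu_X$ replaces each vertex
\[
\big(R(y_1)\,y_1\ \cdots\ R(y_k)\,y_k\big)
\qquad\text{by}\qquad
\big(y_1\,R(\iota y_1)\ \cdots\ y_k\,R(\iota y_k)\big),
\]
with the same multiplicity. It leaves $H$, $\iota$ and the vertices contained in $X$ unchanged.
\end{defn}

Half-edges only slide along edges of $Y$, so connectedness is preserved. The move is invertible and acts on a finite set of graphs, so its inverse is one of its powers.

The next result is proved in \cite{Sot24} when the multiplicities are invertible in $K$. We give a direct proof that does not need this.

\begin{prop}\label{prop:move}
The algebras $B_\Gamma$ and $B_{\mu_X\Gamma}$ are derived equivalent.
\end{prop}

\begin{proof}
Primes refer to $\mu_X\Gamma$. We use the left modules $P_h=\BB e_h$ and compose maps from left to right, so that $\Hom(P_h,P_g)=e_h\BB e_g$. Put $p_h=e_ha^{r(h)}\colon P_h\to P_{h^*}$. If $v(h)\subseteq X$, put $P_{h^*}=0$ and $p_h=0$. Let $T_y=P_y$ in degree $0$ for $y\in Y$. For $h\in X$, let $T_h$ be the complex
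\[
P_h\xrightarrow{\ (p_h,\ up_{\iota h})\ }P_{h^*}\oplus P_{(\iota h)^*}
\]
in degrees $-1$ and $0$. By Lemma~\ref{lem:model}(a), every map from $P_h$ to some $P_y$ with $y\in Y$ factors through this differential. So $T=\bigoplus_{h\in H}T_h$ is a tilting complex by (D5). We show that $\End(T)\simeq\BB'$.

\smallskip
\emph{Generators.} Define $u'\colon T_h\to T_{\iota h}$ to be $u$ if $h\in Y$. If $h\in X$, let it be $u$ in degree $-1$ and the exchange of the two summands in degree $0$. Define $a'\colon T_h\to T_{\sigma'h}$ as follows.
\begin{enumerate}
\item If $h,\sigma h\in X$, then $\sigma'h=\sigma h$. Take $a$ in degree $-1$ and $\operatorname{diag}(1,0)$ in degree $0$.
\item If $h\in X$ and $y=\sigma h\in Y$, then $\sigma'h=(\iota y)^*$. Take $up_{\iota y}$ on the first summand $P_y$, and zero on the second.
\item If $h=\iota y\in Y$ and $R(y)$ is non-empty, then $\sigma'h$ is its first letter. Take $u\colon P_{\iota y}\to P_y$, into the first summand.
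\item If $h=\iota y\in Y$ and $R(y)$ is empty, then $\sigma'h=h^*$. Take $p_h$.
\end{enumerate}
These are chain maps because $aua=0$. At each vertex $v\subseteq X$, we multiply one of the maps $a'$ by an $\mf_v$-th root of $-1$.

\smallskip
\emph{Relations.} Clearly $u'^2=1$. Consider a composite $a'u'a'$ whose middle map is $T_g\to T_{\iota g}$.

Suppose $g\in X$. In degree $-1$ the composite vanishes because $aua=0$. In degree $0$, the incoming map lands in the first summand, $u'$ moves it to the second, and the outgoing map kills the second.

Suppose $g\in Y$, and let $y\in Y$ satisfy $y^*=g$. The incoming map is $wp_y$, where $w$ is the identity in case (4), and in case (2) it is $u$ on the first summand and zero on the second. If the outgoing map is of type (4), the composite contains $aua$. If it is of type (3), the composite is $w(p_y,0)$, with target $T_{\sigma y}$. Since $(p_y,0)$ is $e_ya$ followed by the differential of $T_{\sigma y}$, the map $wa$ is a null-homotopy. In case (2) its contribution in degree $-1$ is $aua=0$. Hence $a'u'a'=0$.

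For $y\in Y$, the composite of the maps $a'$ from $T_y$ to $T_{y^*}$ is $p_y$. Therefore $z'_y=z_y$. For $h$ in $R(y)$, it also follows that $z'_h$ is zero in degree $-1$ and is $\operatorname{diag}(uz_{\iota y}u,0)=\operatorname{diag}(z_y,0)$ in degree $0$. The homotopy $e_ya^{N_h-r(h)}\colon P_y\to P_h$ on the first summand shows that $z'_h$ is homotopic to the map which is $-z_h$ in degree $-1$ and zero in degree $0$. If $v(h)\subseteq X$, the same description of $z'_h$ holds by our choice of scalars. Hence $z'u'=u'z'$.

We have thus defined a homomorphism $\Phi\colon\BB'\to\End(T)$.

\smallskip
\emph{Bijectivity.} These descriptions give $\operatorname{str}\Phi(z'_h)=1$ and $\operatorname{str}\Phi(z'_hu')=0$. So $\operatorname{str}\circ\Phi=\lambda'$ on $\soc\BB'$. The ideal $\ker\Phi\cap\soc\BB'$ is then killed by $\lambda'$, so it is zero. Thus $\Phi$ is injective.

Put $\eta_h=\delta_{v(h)}+\delta_{v(\iota h)}$, in the Euclidean space of Lemma~\ref{lem:cartan}. Lemma~\ref{lem:model}(a) gives $\dim e_h\BB e_g=\langle\eta_h,\eta_g\rangle$. Extend $P_h\mapsto\eta_h$ to complexes by alternating sums.

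Let $h\in X$. If $v(h)$ meets $Y$, then $\eta_{h^*}-\delta_{v(h)}=\delta_{v(\iota h^*)}$, and $v(\iota h^*)$ is the vertex to which $h$ moves. So each $T_h$ is sent to $\eta'_h$, up to the isometry that changes the sign of $\delta_v$ for all $v\subseteq X$. Since $T$ is tilting, the Euler form gives
\[
\dim\Hom(T_h,T_g)=\langle\eta'_h,\eta'_g\rangle=\dim e'_h\BB'e'_g .
\]
Hence $\Phi$ is an isomorphism.
\end{proof}

\subsection{Graphs with the same invariants}

The three statements of this subsection are combinatorial, and in them we also allow graphs with a single edge. Two graphs are \emph{equivalent} if they are related by moves and isomorphisms.

\begin{lem}\label{lem:faces}
The move $\mu_X$ induces a bijection on faces that preserves perimeters. It fixes the faces disjoint from $X$, and for $h\in X$ it sends the face containing $h$ to the face containing $h$.
\end{lem}

\begin{proof}
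Let $h\in X$. If $\sigma h\in X$, then $\varphi'h=\varphi h\in X$. Otherwise put $y_1=\sigma h$ and $y_{i+1}=(\iota y_i)^*$. This sequence is periodic and $R(y_1)$ is non-empty. So there is a least $j\geq1$ with $R(y_{j+1})$ non-empty. Let $g$ be the first letter of $R(y_{j+1})$. Up to their first return to $X$, the orbits of $h$ under $\varphi$ and $\varphi'$ are
\begin{equation}\label{eq:shift}
h,\ \iota y_1,\dots,\iota y_j,\ \iota g
\qquad\text{and}\qquad
h,\ \iota y_2,\dots,\iota y_{j+1},\ \iota g .
\end{equation}
Thus $\varphi$ and $\varphi'$ have the same return map to $X$ and the same return times. In both graphs, the faces disjoint from $X$ are the cycles $(\iota y_i)_i$ given by the sequences $y_{i+1}=(\iota y_i)^*$ for which all $R(y_i)$ are empty.
\end{proof}

In the next lemma, a special edge is used to hold one end of an ordinary edge in place while the other end slides. This reduces the problem to the classical normal form for orientable surfaces.

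\begin{lem}\label{lem:oneface}
Two connected graphs with one face, the same $s\geq1$, the same $E$ and the same multiset of multiplicities are equivalent.
\end{lem}

\begin{proof}
If $E=0$, there is only one such graph. Assume $E\geq1$. Let $\Gamma^\circ$ be obtained from $\Gamma$ by deleting the special half-edges. Deleting a special half-edge just removes it from its face, so $\Gamma^\circ$ has one face.

A \emph{corner} is a gap between consecutive half-edges at a vertex. For special $\ell$, the move $\mu_{\{\ell\}}$ takes $\ell$ from the corner of $\Gamma\setminus\ell$ before $y$ to the corner after $\iota y$. Since $\Gamma\setminus\ell$ has one face, repeating the move takes $\ell$ to any corner. So the class of $\Gamma$ depends only on $\Gamma^\circ$ and $s$.

Let $h$ be a half-edge of $\Gamma^\circ$ whose successor $y$ is neither $h$ nor $\iota h$. The \emph{slide} of $h$ along $y$ moves $h$ to the position just after $\iota y$, and changes nothing else. To realize it, put all special half-edges just after $\iota h$ and apply $\mu_{\{h,\iota h\}}$. Then $h$ slides along $y$, while $\iota h$ only passes a special half-edge. Hence slides in $\Gamma^\circ$ do not change the class of $\Gamma$. By repeated slides, any word that stands just before $y$ and does not contain $\iota y$ can be moved to just after $\iota y$.

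We now bring $\Gamma^\circ$ to a normal form. Choose a vertex $v_0$ of least multiplicity, and a spanning tree rooted at $v_0$. Treat the other vertices in order of decreasing distance from $v_0$. At each of them, slide all other half-edges along the tree edge towards $v_0$. Afterwards, $\Gamma^\circ$ consists of loops and pendant edges at $v_0$.

Every loop $\{b,\bar b\}$ is interlaced with another loop $\{c,\bar c\}$, since otherwise its two sides would lie in different faces. Write the cyclic word at $v_0$ as $b\,P\,c\,Q\,\bar b\,R\,\bar c\,W$. Slide $P$ along $c$. Then slide $Q$ along $\bar b$ and along $c$. Then slide $R$ along $\bar c$, along $\bar b$ and along $c$. The result is
\[
b\,c\,\bar b\,\bar c\ R\,Q\,P\,W .
\]
Blocks of the form $bc\bar b\bar c$ made earlier lie inside $P$, $Q$, $R$ or $W$, and stay intact. So we can gather all loops into $(E-V+1)/2$ such blocks.

Finally, a pendant edge can be slid to any corner of the one-face graph obtained by deleting it. We place the pendant edges consecutively at $v_0$, outside the blocks, ordered by the multiplicities of their ends. The result depends only on $E$ and on the multiplicities.
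\end{proof}

\begin{prop}\label{prop:connected}
Two connected graphs with the same $s\geq1$, the same multiset of multiplicities and the same multiset of perimeters are equivalent.
\end{prop}

\begin{proof}
Label the faces of both graphs by $1,\dots,F$, so that faces with equal labels have equal perimeters. Moves carry labels along by Lemma~\ref{lem:faces}. We prove by induction on $F$ that the labelled graphs are equivalent. The case $F=1$ is Lemma~\ref{lem:oneface}, since \eqref{eq:sum} determines $E$. Let $F\geq2$.

\smallskip
\emph{Step 1: deleting and rotating an edge.} Let $e=\{h,\iota h\}$ be an edge whose half-edges lie in different faces
\[
(h,g_1,\dots,g_{p-1})\qquad\text{and}\qquad(\iota h,g_p,\dots,g_{p+q-2}).
\]
We call these faces \emph{adjacent}. The edge $e$ is not a bridge, and it is not the only edge, as $s\geq1$. So $p+q\geq3$, and $\Gamma\setminus e$ is connected with the same vertices as $\Gamma$. In $\Gamma\setminus e$ the two faces merge into $(g_1,\dots,g_{p+q-2})$, and the other faces are unchanged.

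Since $\varphi$ and $\iota$ determine $\sigma$, the graph $\Gamma$ is determined by $\Gamma\setminus e$, the number $p$, and the choice of the letter $g_1$ in the merged face. By \eqref{eq:shift}, $\mu_e$ advances this choice by one letter. Hence all choices give equivalent graphs.

\smallskip
\emph{Step 2: making two given faces adjacent.} The adjacency graph of the faces is connected, because $\Gamma$ is. By Step 1 some face has perimeter at least two, and we may assume that it has label $1$.

Take a shortest chain $A_0,A_1,\dots,A_k$ of adjacent faces from face $1$ to face $2$, and suppose $k\geq2$. Choose $g\in A_1$ with $\iota g\in A_2$, and an edge $e$ between $A_0$ and $A_1$. Since $A_0$ has perimeter at least two, some power of $\mu_e$ puts $g$ in face $1$. The faces $A_2,\dots,A_k$ do not change, so the chain becomes shorter.

We may therefore assume that faces $1$ and $2$ are adjacent along an edge $e$ in $\Gamma$, and along an edge $e'$ in $\Gamma'$.

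\smallskip
\emph{Step 3: lifting moves.} Give the merged faces a common label. By induction, a sequence of moves takes $\Gamma\setminus e$ to a labelled graph isomorphic to $\Gamma'\setminus e'$. Directly from the definition,
\[
(\mu_{X\cup e}\Gamma)\setminus e=\mu_X(\Gamma\setminus e).
\]
By Lemma~\ref{lem:faces}, the edge $e$ still lies between faces $1$ and $2$ after the move $\mu_{X\cup e}$. Every other face is either fixed by both moves, or followed through both by one of its half-edges in $X$. So the displayed equality respects labels.

Lifting the whole sequence gives a graph $\Gamma''$, equivalent to $\Gamma$, with $\Gamma''\setminus e\simeq\Gamma'\setminus e'$ as labelled graphs. By Step 1, some power of $\mu_e$ takes $\Gamma''$ to a labelled graph isomorphic to $\Gamma'$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:classification}
Let $\Gamma$ and $\Gamma'$ be connected skew-Brauer graphs, each with at least two edges and at least one special edge. The following are equivalent.
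\begin{enumerate}
\item[i)] $B_\Gamma$ and $B_{\Gamma'}$ are derived equivalent.
\item[ii)] $\Gamma$ and $\Gamma'$ have the same number of special edges, the same multiset of multiplicities and the same multiset of perimeters.
\item[iii)] Up to isomorphism, $\Gamma'$ is obtained from $\Gamma$ by a sequence of generalized Kauer moves.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:necessary} shows that i) implies ii), Proposition~\ref{prop:connected} that ii) implies iii), and Proposition~\ref{prop:move} that iii) implies i).
\end{proof}

\end{document}
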